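\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\GL}{\mathrm{GL}}

\title[Algebraic relations over analytic elements]{Algebraic Relations between $E$- and $G$-Functions over the Field of Analytic Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\ldots,f_m$ be the power series solutions of $p$-adic differential operators with maximal order multiplicity (MOM) at zero. Vargas-Montoya proved that they are algebraically dependent over the field $E_p$ of analytic elements exactly when a nontrivial monomial $f_1^{a_1}\cdots f_m^{a_m}$ lies in $E_p$. He assumed strong Frobenius structures and a finite, totally ramified field of coefficients. We prove the criterion over every complete field and without Frobenius structure: solvability in the generic disc is enough. A counterexample shows that solvability cannot be replaced by the integrality of the $f_i$. For operators with Frobenius structure and good reduction we then find all the monomials that lie in $E_p$. They do not depend on $p$, and the transcendence degree over $E_p$ is the rank of a family of highest weights. We also describe the algebraic relations when the MOM condition is dropped.
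\end{abstract}

\maketitle

\section{Introduction}

Siegel's $G$-functions are the power series $\sum c_nz^n$ with algebraic coefficients that satisfy a linear differential equation over $\Qbar(z)$ and for which the conjugates of $c_n$ and a common denominator of $c_0,\ldots,c_n$ grow at most geometrically. The corresponding series $\sum c_nz^n/n!$ are the $E$-functions. Algebraic relations between such functions are controlled by differential Galois groups. For equations of order one, a theorem of Kolchin~\cite{Ko} reduces all relations to multiplicative ones.

Vargas-Montoya~\cite{VM1} showed that many $G$-functions, and some $E$-functions, satisfy an equation of order one over the field $E_p$ of $p$-adic analytic elements. He considered the set $\mathcal{MF}(K)$ of series in $1+zK[[z]]$ annihilated by an operator that is MOM at zero, has a strong Frobenius structure, and has coefficients of norm at most $1$. His main theorem assumes that $K/\Q_p$ is finite and totally ramified. It states that $f_1,\ldots,f_m\in\mathcal{MF}(K)$ are algebraically dependent over $E_p$ if and only if
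\[
f^a:=f_1^{a_1}\cdots f_m^{a_m}\in E_p\quad\text{for some nonzero }a\in\Z^m.
\]
Our first result removes the conditions on the field and on the norms. It also replaces the Frobenius structure by the weaker condition of solvability, that is, convergence of the solutions in the generic disc.

\begin{theo}[Theorem~\ref{criterion} and Proposition~\ref{sharp}]\label{introA}
Let $K$ be any complete extension of $\Q_p$, and let $f_1,\ldots,f_m\in1+zK[[z]]$ be solutions of solvable MOM operators. They are algebraically dependent over the field $E_K$ of analytic elements if and only if $f^a\in E_K$ for some nonzero $a\in\Z^m$. For every $p$, this becomes false if solvability is replaced by the condition $f_i\in1+z\Z_p[[z]]$.
\end{theo}

The criterion does not say which monomials are analytic elements. In \cite{VM2}, Vargas-Montoya gave sufficient conditions for independence in terms of the $p$-adic poles and residues of the $f_i'/f_i$, and these have to be checked one prime at a time. Our second result is a necessary and sufficient condition in which $p$ does not appear. It assumes \emph{good reduction}, which for the minimal operators of finitely many $G$-functions excludes only finitely many primes. Put $\delta=z\,d/dz$, and write $a=a^+-a^-$ with $a_i^{\pm}=\max(\pm a_i,0)$.

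\begin{theo}[Theorem~\ref{lattice}]\label{introB}
Let $L_1,\ldots,L_m\in\Qbar(z)[\delta]$ be MOM operators with strong Frobenius structure and good reduction at $p$, and let $f_i\in1+z\Qbar[[z]]$ be the solution of $L_i$.
\begin{enumerate}[label=(\roman*)]
\item We have $f^a\in E_p$ if and only if $f^{a^+}=R(f^{a^-})$ for some operator $R\in\Qbar(z)[\delta]$.
\item The $f_i$ are highest weight vectors for the differential Galois group over $\Qbar(z)$ of their minimal operators. Their transcendence degree over $E_p$ is the rank of the group generated by their weights.
\end{enumerate}
\end{theo}

Without the MOM condition no multiplicative criterion can hold, because sums of solutions are then allowed. Our third result shows that linear relations are the only new ones that appear over $E_p$.

\begin{theo}[Theorem~\ref{ideal}]\label{introC}
Let $K/\Q_p$ be finite, and let $L_1,\ldots,L_m\in K(z)[\delta]$ have strong Frobenius structures and good reduction. Consider all their solutions in the Amice ring, together with the derivatives of these solutions. Every algebraic relation between them over $E_p$ follows from the algebraic relations over $K(z)$ and from linear relations over $E_K$, each involving a single operator $L_i$.
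\end{theo}

Theorems~\ref{introB} and~\ref{introC} have versions for irregular singularities and bad primes, and these apply to $E$-functions. As an illustration, let $\pi_p^{p-1}=-p$. We show that, for every odd $p$, the Bessel function $J_0(\pi_pz)$ and all the series
\[
\mathfrak h_r(z)=\sum_{n\ge0}\binom{2n}{n}^r\frac{z^n}{4^{rn}},\qquad r\ge2,
\]
are algebraically independent over $E_p$. For almost all $p$ one may add the Franel and Ap\'ery series
\[
\mathfrak F(z)=\sum_{n\ge0}\sum_{k=0}^n\binom nk^3z^n,\qquad
\mathfrak A(z)=\sum_{n\ge0}\sum_{k=0}^n\binom nk^2\binom{n+k}k^2z^n.
\]
The independence of $J_0(\pi_pz)$, $\mathfrak F$ and $\mathfrak A$ was obtained in \cite{VM2} for $p=5$.

A multiplicative criterion over $\Q(z)$, for series satisfying Lucas congruences at infinitely many primes, is due to Adamczewski, Bell and Delaygue~\cite{ABD}. The growth of solutions at a singular point with a single Jordan block was studied by Adolphson, Dwork and Sperber~\cite{ADS}. For $K/\Q_p$ finite, the proof of integrality in \cite{VM1} uses the Frobenius structure only through solvability, and the equation of order one can also be extracted from \cite[Corollary~6.4]{VM1}. Our proof of Theorem~\ref{introA} is different. It rests on the bound of Dwork and Robba~\cite{DR} and needs no discrete valuation.

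The works closest to Theorems~\ref{introB} and~\ref{introC} are those of de Jong~\cite{dJ}, Tsuzuki~\cite{Ts} and D'Addezio~\cite{DA} on slope filtrations of overconvergent $F$-isocrystals. Proposition~\ref{meets} is a variant of the results of de Jong and Tsuzuki on the quotient of maximal slope; we prove it directly with the Cartier operator. When the Frobenius structure is assumed overconvergent, Theorem~\ref{introB}(ii) could also be approached through D'Addezio's parabolicity theorem. The strong Frobenius structures of \cite{VM1} are not assumed overconvergent, and we allow them in that generality. Lemma~\ref{descent} is a form of Crew's comparison between algebraic and $p$-adic differential Galois groups~\cite{Cr}.

We do not prove that the minimal operator of a $G$-function is solvable for almost all $p$, as the Bombieri--Dwork conjecture predicts. We also make no claim about Theorems~\ref{introB} and~\ref{introC} in the absence of a Frobenius structure.

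Section~\ref{s2} contains the definitions and the precise statements. In Section~\ref{s3} we reduce them to Theorems~\ref{orderone} and~\ref{ideal}. The proofs of these two theorems are outlined in Section~\ref{s4} and carried out in Sections~\ref{s5}--\ref{s7}.

\section{Main results}\label{s2}

\subsection{Analytic elements}
Let $K$ be a complete valued extension of $\Q_p$, with $|p|=1/p$ and ring of integers $\cO_K$. The \emph{Amice ring} $\cA_K$ consists of the series $\sum_{i\in\Z}c_iz^i$ with bounded coefficients in $K$ and $c_i\to0$ as $i\to-\infty$. It is complete for the Gauss norm $\sup|c_i|$. It is a domain, and it is a field if $K/\Q_p$ is finite. We put $\cB_K=\cA_K\cap K[[z]]$.

Let $K_0(z)$ be the ring of rational functions with no pole in $D_0=\{|z|<1\}$. The closures of $K(z)$ and $K_0(z)$ in $\cA_K$ are the field $E_K$ and the ring $E_{0,K}$, and $E_p$ stands for $E_{\mathbb C_p}$. Deleting the negative powers of $z$ is a continuous map that sends $K(z)$ to $K_0(z)$. Hence
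\begin{equation}\label{E0}
E_K\cap\cB_K=E_{0,K}.
\end{equation}

Suppose that $K/\Q_p$ is finite. For $\nu$ prime to $p$ and $r\in p^{\Q}$ with $r\le1$, consider the affinoid
\[
X_{\nu,r}=\{\,r\le|z|\le1/r,\ |z^\nu-1|\ge r\,\}.
\]
The union of the rings $\cO(X_{\nu,r})$ with $r<1$ is the field $E_K^\dagger$ of \emph{overconvergent} analytic elements. We have $K(z)\subset E_K^\dagger\subset E_K$.

\subsection{Solvability, Frobenius structures and good reduction}
Consider a system $\delta y=Ay$ with $A\in M_n(E_K)$. A gauge transformation $y\mapsto Ty$ replaces $A$ by $T\cdot A=(\delta T+TA)T^{-1}$. For $\phi\in K[x]$, define $A[\phi]$ linearly in $\phi$ by
\[
A[1]=I,\qquad A[x\phi]=\delta A[\phi]+A[\phi]A.
\]
Then $\phi(\delta)y=A[\phi]y$ for every solution $y$. Put $A_j=A[\binom xj]$. The series $\sum_jA_jx^j$ is the fundamental matrix at the generic point, evaluated at $z(1+x)$. The system is \emph{solvable} if this series converges for $|x|<1$. Solvability is preserved by gauge transformations, direct sums, tensor products, duals and subquotients, and by pull-back under rational maps with nonconstant reduction (see \cite{Ke}).

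For $K/\Q_p$ finite, a \emph{strong Frobenius structure} is a matrix $H\in\GL_n(E_p)$ such that
\begin{equation}\label{frob}
\delta H=AH-qHA(z^q)
\end{equation}
for some power $q>1$ of $p$. Replacing $H$ by a product $H(z)H(z^q)\cdots$ replaces $q$ by any of its powers. The structure is \emph{overconvergent} if $H\in\GL_n(E_K^\dagger)$. A system with a strong Frobenius structure is solvable (\cite{Ch83}; see \cite[\S5]{VM1}).

These notions apply to a monic operator through its companion matrix. The operator $\delta^n+b_1\delta^{n-1}+\cdots+b_n$ is \emph{MOM} if $b_i\in E_{0,K}$ and $b_i(0)=0$ for all $i$. Its solutions in $K[[z]]$ are then the multiples of a unique $f\in1+zK[[z]]$.

A singular point of a system over $K(z)$ is \emph{apparent} if there is a fundamental matrix of formal Laurent series at that point. We call the system \emph{tame} in a residue disc $D$ of $\mathbb P^1$ if it has at most one non-apparent singular point in $D$, and this point is regular with exponents in $\Z_{(p)}$. A family of operators has \emph{good reduction} if the direct sum of their systems is tame in every residue disc. Finitely many Fuchsian operators over $\Qbar(z)$ with rational exponents have good reduction at almost all primes. This applies to the minimal operators of $G$-functions \cite{DGS}.

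\subsection{Main results}

\begin{defi}
Let $\MS(K)$ be the set of series in $1+zK[[z]]$ that are annihilated by a solvable MOM operator in $E_{0,K}[\delta]$.
\end{defi}

This set contains the set $\mathcal{MF}(K)$ of \cite{VM1}.

\begin{theo}\label{criterion}
Let $K$ be any complete extension of $\Q_p$ and let $f_1,\ldots,f_m\in\MS(K)$. Then the $f_i$ lie in $\cA_K$, and their transcendence degree over $E_K$ is $m-\operatorname{rank}\Gamma$, where
\[
\Gamma=\{a\in\Z^m: f^a\in E_{0,K}\}.
\]
The transcendence degree does not change if each $f_i$ is replaced by a nonzero derivative $f_i^{(r_i)}$.
\end{theo}

\begin{prop}\label{sharp}
For every $p$ there exist $f_1,f_2\in1+z\Z_p[[z]]$ with the following properties. They are annihilated by MOM operators in $\Q_p(z)[\delta]$, of orders $3$ and $1$, whose coefficients have norm at most $1$. They are algebraically dependent over $E_{\Q_p}$. No monomial $f^a$ with $a\ne0$ lies in $E_p$.
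\end{prop}

For the next two theorems, $K/\Q_p$ is finite and $L_1,\ldots,L_m\in K(z)[\delta]$ are monic. We work in one of two cases, each with its own base field $F$.
\begin{enumerate}[label=(\alph*)]
\item Each $L_i$ has an overconvergent Frobenius structure, and $F=E_K^\dagger$.
\item Each $L_i$ has a strong Frobenius structure, the family has good reduction, and $F=K(z)$.
\end{enumerate}

\begin{theo}\label{ideal}
Assume (a) or (b). Let $\mathbf y_i$ be the tuple formed by the $\delta^jg$, where $0\le j<\operatorname{ord}L_i$ and $g$ runs over a $K$-basis of the solutions of $L_i$ in $\cA_K$. The ideal of polynomial relations over $E_p$ between the entries of $\mathbf y_1,\ldots,\mathbf y_m$ is generated by:
\begin{enumerate}[label=(\roman*)]
\item the polynomial relations with coefficients in $F$;
\item for each $i$, the homogeneous linear relations over $E_K$ between the entries of $\mathbf y_i$.
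\end{enumerate}
\end{theo}

Suppose now that each $L_i$ is MOM, with solution $f_i\in1+zK[[z]]$. Put $F'=\Kbar F\subset E_p$. Let $V_i$ be the solution space of the minimal operator of $f_i$ over $F'$, and let $G\subset\prod\GL(V_i)$ be the differential Galois group of these operators over $F'$. Let $P\subset G$ be the stabilizer of all the lines $\Kbar f_i$. It acts on these lines by characters $\chi_i$. Finally, let $\cF$ be the differential field generated over $F'$ by the $f_i'/f_i$.

\begin{theo}\label{lattice}
Assume (a) or (b), and that each $L_i$ is MOM. For $a\in\Z^m$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f^a\in E_p$;
\item $f^a\in\cF$;
\item $\chi_1^{a_1}\cdots\chi_m^{a_m}=1$;
\item $f^{a^+}=R(f^{a^-})$ for some $R\in F'[\delta]$.
\end{enumerate}
Moreover, $G$ is reductive and each $V_i$ is irreducible under $G^\circ$. For a suitable Borel subgroup, each $f_i$ is a highest weight vector, of weight $\lambda_i$ say. The transcendence degree of $f_1,\ldots,f_m$ over $E_p$ is the rank of $\Z\lambda_1+\cdots+\Z\lambda_m$.
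\end{theo}

Suppose that we are in case (b) and that the $L_i$ are defined over $\Qbar$. After clearing the denominators of $R$, condition (iv) is a system of linear equations over $\Qbar$. So it holds over $\Kbar(z)$ if and only if it holds over $\Qbar(z)$. The Galois group is also compatible with this extension of constants. This gives Theorem~\ref{introB}.

\begin{rema}
Good reduction cannot be omitted in case (b). For odd $p$, the series $\mathfrak h_2(pz)$ lies in $E_p$, although its highest weight over $\Qbar(z)$ is nonzero. Its operator is $E_p$-equivalent to $\delta^2$ by Lemma~\ref{transfer}, so it has a strong Frobenius structure. Here the singular points $1/p$ and $\infty$ lie in the same residue disc.
\end{rema}

\subsection{Algebraic independence of $G$-functions and $E$-functions over $E_p$}
The next theorem says that there are no mixed relations between the two types of functions.

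\begin{theo}\label{mixed}
Let $f_1,\ldots,f_m$ be as in case (b) of Theorem~\ref{lattice}. Let $g_1,\ldots,g_l\in1+zK[[z]]$ be solutions of monic MOM operators in $K[z][\delta]$ that have overconvergent Frobenius structures. Then $E_p[f_1,\ldots,f_m]$ and $E_p[g_1,\ldots,g_l]$ are linearly disjoint over $E_p$.
\end{theo}

By the work of Dwork~\cite{Dw}, the hypothesis on the $g_j$ holds for $\exp(\pi_pz)$. For odd $p$ it also holds for $J_0(\pi_pz)$, which is annihilated by $\delta^2+\pi_p^2z^2$.

\begin{coro}\label{examples}
For every odd $p$, the series $J_0(\pi_pz),\mathfrak h_2,\mathfrak h_3,\ldots$ are algebraically independent over $E_p$. For all but finitely many $p$ they remain so together with $\mathfrak F$ and $\mathfrak A$. Each series may be replaced by any one of its derivatives.
\end{coro}

\begin{proof}
The series $J_0(\pi_pz)$ is transcendental over $E_p$ by \cite{VM2} and Lemma~\ref{scalars}. By Theorems~\ref{criterion} and~\ref{mixed}, it is enough to treat a finite family of the other series.

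The operator $\delta^r-z(\delta+\frac12)^r$ of $\mathfrak h_r$ has a strong Frobenius structure for every odd $p$ \cite{VM0}. Its singular points are $0,1,\infty$ and its exponents lie in $\frac12\Z$, so we are in case (b). By \cite{BH}, the Lie algebra $\mathfrak g_r$ of its Galois group is $\mathfrak{sp}_r$ for even $r$ and $\mathfrak{so}_r$ for odd $r$. Its local monodromy at $1$ is a transvection for even $r$ and has order two for odd $r$.

Each $\mathfrak g_r$ is simple, so it is the image of exactly one simple ideal of $\operatorname{Lie}G$. If these ideals are pairwise distinct, the highest weights are linearly independent. If the ideals for $r\ne s$ coincide, then $\mathfrak g_r\cong\mathfrak g_s$ as $G$-modules. Comparing dimensions shows that $r$ and $s$ have opposite parities. The monodromy at $1$ then has infinite order on one module and finite order on the other, which is impossible.

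For almost all $p$ we stay in case (b) after adding $\mathfrak F$ and $\mathfrak A$ (see \cite[\S2.4]{VM1}). Both have Lie algebra $\mathfrak{sl}_2$. The monodromy at $1/8$ acts nontrivially only on the Lie algebra of $\mathfrak F$, and the monodromy at $17-12\sqrt2$ only on that of $\mathfrak A$. So the simple ideals are again distinct.
\end{proof}

\section{Proof of Theorems~\ref{criterion}, \ref{lattice} and \ref{mixed}}\label{s3}

This section uses Theorem~\ref{ideal}, the following theorem, and some auxiliary results of Sections~\ref{s5} and~\ref{s7}. Their proofs do not depend on the arguments given here.

\begin{theo}\label{orderone}
For every complete extension $K$ of $\Q_p$,
\[
\MS(K)=\{f\in1+z\cO_K[[z]]: f'/f\in E_{0,K}\}.
\]
\end{theo}

\begin{proof}[Proof of Theorem~\ref{criterion}]
We follow Kolchin's argument. By Theorem~\ref{orderone}, each $f^a$ is a unit of $\cB_K$ and $\delta(f^a)\in E_Kf^a$. By \eqref{E0}, $f^a\in E_K$ if and only if $a\in\Gamma$.

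We claim that monomials with exponents pairwise incongruent modulo $\Gamma$ are linearly independent over $E_K$. Otherwise take a shortest relation $\sum c_af^a=0$ between such monomials. After dividing by one term, we may assume that one of the terms is $1$, with exponent $0$. Applying $\delta$ gives a shorter relation, so $\delta(c_af^a)=0$ for every $a$. Then $c_af^a\in K$, so all exponents lie in $\Gamma$. The relation therefore has only one term, which is absurd.

Thus $(f_i)_{i\in S}$ is algebraically independent if and only if $\Z^S\cap\Gamma=0$. The largest such $S$ has $m-\operatorname{rank}\Gamma$ elements. The last assertion holds because $f_i^{(r)}\in E_Kf_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Let $\mathcal R$ be the ring of Laurent series over $K$ that converge on some annulus $r<|z|<1$. Put $\Omega=\Kbar\otimes_K\operatorname{Frac}(\mathcal R)(\log z)$. This is a differential field with constants $\Kbar$. It contains $F'$ and, by Lemma~\ref{transfer}, a full set of solutions of each $L_i$. We form Picard--Vessiot extensions inside $\Omega$ and use the Galois correspondence \cite{vPS}. The rings $E_K^\dagger$ and $\cB_K$ lie in both $\mathcal R$ and $\cA_K$, so the relations over $F'$ are the same in $\Omega$ as in the Amice ring.

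\emph{The group.} The automorphism $\log z\mapsto\log z+1$ gives a unipotent element $\gamma\in G^\circ$. By the MOM condition, its fixed space in $V_i$ is $\Kbar f_i$. So every nonzero $G^\circ$-submodule of $V_i$ contains $f_i$. Since $Gf_i$ spans $V_i$, the $G$-module $V_i$ is irreducible, and hence $G$ is reductive. Then $V_i$ is semisimple under $G^\circ$. Any two of its nonzero $G^\circ$-submodules meet, so it is irreducible under $G^\circ$.

Choose a Borel subgroup $B\subset G^\circ$ containing $\gamma$. The unique $B$-stable line of $V_i$ is fixed by $\gamma$, so it is $\Kbar f_i$. Thus $\lambda_i=\chi_i|_B$, and $P$ contains the normalizer of $B$ in $G$. Conjugacy of Borel subgroups gives $G=G^\circ P$.

(i)$\Rightarrow$(ii). By Lemma~\ref{nopole}, the solutions of $L_i$ in $\cA_K$ are the multiples of $f_i$. We apply Theorem~\ref{ideal} with $\mathbf y_i=(\delta^jf_i)_j$ and variables $X_{ij}$. By Theorem~\ref{orderone}, the linear relations in $\mathbf y_i$ are spanned by the forms $X_{ij}-(\delta^jf_i/f_i)X_{i0}$. So the ideal $\mathcal I$ of relations over $E_p$ is generated by polynomials with coefficients in $\cF$. It is therefore stable under an $\cF$-linear projection $\rho:E_p\to\cF$ applied to the coefficients. If $h=f^a\in E_p$, then $\mathcal I$ contains
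\[
\prod X_{i0}^{a_i^+}-h\prod X_{i0}^{a_i^-}.
\]
It then contains the same polynomial with $\rho(h)$ in place of $h$. Hence $f^a=\rho(h)\in\cF$.

(ii)$\Rightarrow$(i). Theorem~\ref{orderone} gives $\cF\subset E_p$.

(ii)$\Leftrightarrow$(iii). An element of $G$ fixes $f_i'/f_i$ if and only if it stabilizes $\Kbar f_i$. So $\cF$ is the fixed field of $P$.

(iii)$\Rightarrow$(iv). Put $v=f^{a^-}$ and $w=f^{a^+}$, and let $V_v$ and $V_w$ be the $G$-modules they generate. The pair $(v,w)$ is an eigenvector of $P$, hence of $B$. It therefore generates an irreducible $G^\circ$-module, which is $G$-stable because $G=G^\circ P$. This module is the graph of a $G$-isomorphism $V_v\to V_w$ sending $v$ to $w$. The Wronskian of a basis of $V_v$ is nonzero. So this isomorphism is induced by a unique operator $R$ of order less than $\dim V_v$ over the Picard--Vessiot field. By uniqueness $R$ is $G$-invariant, so $R\in F'[\delta]$.

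(iv)$\Rightarrow$(ii). All the quotients $\delta^j(f^{a^-})/f^{a^-}$ lie in $\cF$.

Finally, $P^\circ/B$ is complete and connected. So a character of $P$ is trivial on $B$ if and only if it has finite order. Hence the lattice of those $a$ satisfying (i) has finite index in $\{a:\sum a_i\lambda_i=0\}$. Theorem~\ref{criterion}, applied over $\mathbb C_p$, gives the transcendence degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
By Proposition~\ref{overconv}, all the operators satisfy (a). Put $F'=\Kbar E_K^\dagger$. Let $\Omega_1,\Omega_2\subset\Omega$ be the Picard--Vessiot extensions of $F'$ for the minimal operators of the $f_i$ and of the $g_j$, respectively. It suffices to show that they are linearly disjoint over $F'$. Indeed, Theorem~\ref{ideal} then shows that the ideal of relations over $E_p$ is generated by relations that involve only the $f_i$ or only the $g_j$.

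Suppose that they are not linearly disjoint. By Goursat's lemma, their Galois groups have a nontrivial common quotient, which is reductive by Theorem~\ref{lattice}. So there is a nontrivial irreducible differential module $M$ over $F'$ that is a subquotient of a tensor construction on each of the two families. By Lemma~\ref{descent}, applied over a finite extension of $K$, we have $M=F'\otimes M_0$. Here $M_0$ is an irreducible solvable module over $\Kbar(z)$ that is tame in every residue disc and nonsingular in $D_0\setminus\{0\}$.

Let $D$ be a residue disc not containing $\infty$. By Lemma~\ref{transfer}, the operators of the $g_j$ become trivial over the field of meromorphic functions near the boundary of $D$, with $\log z$ adjoined if $D=D_0$. The same then holds for $M$. By the normal form \eqref{normal} and Lemma~\ref{transfer}, the local solutions of $M_0$ at its singular point in $D$ converge up to the boundary of $D$. So the local monodromy of $M_0$ is trivial if $D\ne D_0$ and unipotent if $D=D_0$.

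Thus $M_0$ is Fuchsian with at most two non-apparent singular points, and its monodromy group is generated by one unipotent element. Being irreducible, $M_0$ is trivial. This is a contradiction.
\end{proof}

\section{Strategy of the proof of Theorems~\ref{orderone} and \ref{ideal}}\label{s4}

\emph{Step 1.} For a solvable MOM operator of order $n$, we apply the operators $\bigl(p^k\binom{\delta}{p^k}\bigr)^{n-1}$. Their matrices are bounded. As $k\to\infty$ they converge coefficientwise to a matrix of rank one built from $f$. This proves that $f$ is integral.

\emph{Step 2.} The same limit shows that $\|A_j\|$ grows as fast as the Dwork--Robba bound allows. The growth would be slower if $f$ and $f'$ were linearly independent over $E_K$. This proves Theorem~\ref{orderone}.

\emph{Step 3.} For Theorem~\ref{ideal}, we divide the polynomial ring by the proposed generators. In each bounded degree the quotient is a unit-root Frobenius module. The Cartier operator does not increase norms on this module, and it is compact on overconvergent functions. Iterating it turns any further relation into a further relation over $E_K^\dagger$. This proves case (a).

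\emph{Step 4.} Under good reduction, Frobenius matrices are overconvergent and relations over $E_K^\dagger$ descend to $K(z)$. This gives case (b).

\section{Constructing equations of order one}\label{s5}

\subsection{Growth of solutions}
Let $\{j,k\}_p$ be the maximum of $|l_1\cdots l_i|^{-1}$ over all sets of at most $k$ distinct integers $l_1,\ldots,l_i$ in $[1,j]$.

\begin{theo}[{Dwork--Robba \cite{DR}; see \cite[Chap.~IV, \S3]{DGS}}]\label{DR}
Let $L$ be a monic solvable operator of order $n$ over $E_K$, and put $\partial=d/dz$. Write $\partial^j/j!\equiv\sum_{i<n}g_{j,i}\partial^i$ modulo the left ideal generated by $L$. Then $|g_{j,i}|\le\{j,n-1\}_p$.
\end{theo}

Since $\binom\delta j=z^j\partial^j/j!$, the first row of $A_j$ has norm at most $\{j,n-1\}_p$ when $A$ is the companion matrix of $L$.

A gauge transformation multiplies $\sum A_jx^j$ by bounded matrices on both sides. By the cyclic vector lemma, every solvable system of rank $n$ therefore satisfies $\|A_j\|=O(j^{n-1})$. An integer-valued polynomial is an integral combination of the $\binom xj$, so
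\begin{equation}\label{growth}
\|A[\phi]\|\le C(1+\deg\phi)^{n-1}\qquad\text{for all integer-valued }\phi.
\end{equation}

Suppose that $A\in M_n(E_{0,K})$ and that $N=A(0)$ is nilpotent. There is a formal fundamental matrix $Yz^N$ with $Y=\sum_{i\ge0}Y_iz^i$ and $Y_0=I$. Applying $\phi(\delta)$ to it gives
\begin{equation}\label{symbol}
A[\phi]\,Y=\sum_{i\ge0}Y_i\,\phi(i+N)\,z^i.
\end{equation}
The next lemma is a case of Christol's transfer theorem~\cite{Ch84}. We include a short proof.

\begin{lemm}\label{transfer}
If this system is solvable, then $Y$ and $Y^{-1}$ converge in $D_0$.
\end{lemm}

\begin{proof}
Put $b(x)=(-1)^j\binom{x-1}{j}$ and $\phi=1-(1-b^n)^n$. Then $\phi(N)=I$, and $\phi(i+N)=0$ for $1\le i\le j$. By \eqref{symbol}, $Y^{-1}\equiv A[\phi]$ modulo $z^{j+1}$. By \eqref{growth}, the $j$th coefficient of $Y^{-1}$ is $O(j^{n-1})$, so $Y^{-1}$ converges in $D_0$. Its determinant satisfies a first-order equation with no singular point in $D_0$, so it has no zero there. Hence $Y$ converges as well.
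\end{proof}

\subsection{Proof of Theorem~\ref{orderone}}
Suppose that $f\in1+z\cO_K[[z]]$ and $f'/f\in E_{0,K}$. The operator $\delta-\delta f/f$ is MOM. It is solvable because $A_j=f^{-1}\binom\delta jf$ has norm at most $1$.

Conversely, let $f\in1+zK[[z]]$ be annihilated by a solvable MOM operator of order $n$, with companion matrix $A$. The only nonzero entry of $N^{n-1}$ is a $1$ in position $(1,n)$. The first column of $Y$ is $y=(f,\delta f,\ldots,\delta^{n-1}f)^{\mathrm t}$. For $q=p^k$, put $\phi_q=\bigl(q\binom xq\bigr)^{n-1}$.

\smallskip
\emph{Step 1: $f$ is integral.} We first show that the first row of $A[\phi_q]$ has norm at most $1$. Consider the functions on $\Z_p$ that are analytic on each class $i+q\Z_p$, normed by the largest Gauss norm of the series $\phi(i+qx)$. By a theorem of Amice~\cite{Am}, the functions $\lfloor j/q\rfloor!\binom xj$, for $j\ge0$, form an orthonormal basis of this Banach algebra. In particular $\binom xq$ has norm $1$, so
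\[
\binom xq^{n-1}=\sum_jc_j\binom xj\qquad\text{with}\qquad|c_j|\le\bigl|\lfloor j/q\rfloor!\bigr|.
\]
A product of at most $n-1$ distinct integers in $[1,j]$ has $p$-adic valuation at most
\[
(n-1)k+\sum_{e>k}\lfloor j/p^e\rfloor=(n-1)k+v_p\bigl(\lfloor j/q\rfloor!\bigr).
\]
Hence $|q^{n-1}c_j|\,\{j,n-1\}_p\le1$, and Theorem~\ref{DR} gives the bound on the first row.

For $0\le i<q$, the matrix $q\binom{i+N}{q}$ is a polynomial in $N$ without constant term. Its linear coefficient is $\epsilon_{q,i}=(-1)^{q-1-i}\binom{q-1}{i}^{-1}$. Since $N^n=0$,
\begin{equation}\label{top}
\phi_q(i+N)=\epsilon_{q,i}^{\,n-1}N^{n-1}.
\end{equation}
For fixed $i$, we have $\epsilon_{q,i}\to(-1)^{p-1}$ as $k\to\infty$. By \eqref{symbol}, $A[\phi_q]$ tends coefficientwise to $\pm YN^{n-1}Y^{-1}$. The $(1,n)$ entry of $YN^{n-1}Y^{-1}$ is $fg$, where $g=(Y^{-1})_{n,n}\in1+zK[[z]]$. So $fg\in\cO_K[[z]]$.

By Lemma~\ref{transfer}, $f$ and $g$ converge in $D_0$. For $r<1$, their norms on the disc of radius $r$ satisfy $|f|_r\ge1$, $|g|_r\ge1$ and $|f|_r|g|_r\le1$. Hence $|f|_r=1$ for all $r<1$, that is, $f\in1+z\cO_K[[z]]$.

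\smallskip
\emph{Step 2: $f'/f$ is an analytic element.} By \eqref{top}, $A[\phi_q](0)=\pm N^{n-1}$. The polynomial $\binom xq^{n-1}$ is integer-valued, so
\begin{equation}\label{lower}
\max_{j\le(n-1)q}\|A_j\|\ge q^{n-1}.
\end{equation}
Let $W\subset\cA_K$ be the $E_K$-span of the entries of $y$, and let $d=\dim W$. We claim that $\|A_j\|=O(j^{n-d})$. By \eqref{lower} this forces $d=1$. Then $f'/f\in E_K\cap\cB_K=E_{0,K}$, as required.

A gauge transformation over $E_K$ turns $y$ into $(w,0)$, where the $d$ entries of $w$ form a basis of $W$. Since these entries are linearly independent, the new matrix has the form
\[
\begin{pmatrix}A'&B\\0&A''\end{pmatrix},\qquad\delta w=A'w.
\]
We have $A'_jw=\binom\delta jw$, and $\binom\delta j$ has norm at most $1$ on $\cA_K$. All norms on $W$ are equivalent, because $E_K$ is complete. So the $A'_j$ are bounded.

Put $U'=\sum A'_jx^j$ and $U''=\sum A''_jx^j$. The determinant of $U'$ has constant term $1$. It satisfies a nonsingular first-order equation in $|x|<1$, so it has no zero there. Hence $U'^{-1}$ is bounded too. If $d=n$, the claim is proved. Otherwise the coefficients of $U''$ are $O(j^{n-d-1})$. By variation of constants, the remaining block of the generic fundamental matrix is
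\[
U'\int_0^xU'^{-1}\,B\bigl(z(1+x)\bigr)\,U''\,\frac{dx}{1+x}.
\]
All factors other than $U''$ are bounded, and integration multiplies the norm of the $j$th coefficient by at most $j+1$. So the coefficients of this block are $O(j^{n-d})$. This proves the claim and the theorem. \qed

\subsection{Proof of Proposition~\ref{sharp}}
Take $K=\Q_p$, and let $C$ be the companion matrix of the MOM operator $\delta(\delta-z)\delta=\delta^3-z\delta^2-z\delta$. Let $K\langle1/z\rangle\subset E_K$ be the closure of $K[1/z]$, and put
\[
u=\sum_{i\ge1}(-1)^i\frac{(i-1)!}{i}\,z^{-i}\in K\langle1/z\rangle,\qquad v=u(-z).
\]
Then $(\delta-z)\delta u=-1$ and $(\delta+z)\delta v=-1$. It follows that the columns $y_1=(1,0,0)^{\mathrm t}$ and $y_2=(u,\delta u,\delta^2u)^{\mathrm t}$ solve $\delta y=Cy$. Likewise the rows
\[
\ell_2=(0,z,-1),\qquad\ell_1=(1,\delta v,0)+v\,\ell_2
\]
solve $\delta\ell=-\ell C$. The products $\ell_iy_j$ are therefore constant. Their constant terms show that $\ell_iy_j$ is $1$ for $i=j$ and $0$ otherwise.

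Choose $c\in K^\times$ with $|cu|<1$, and put $\Pi=y_2(c\ell_1+\ell_2)\in M_3(K\langle1/z\rangle)$. Then
\[
\Pi^2=\Pi,\qquad\delta\Pi=C\Pi-\Pi C,\qquad\Pi y_1=cy_2.
\]
Fix $\alpha\in\Z_p\setminus\Q$. For $q=p^k$, put $s=(1-z^q)^\alpha$ and $S=I+(s-1)\Pi$. Then
\[
S^{-1}=I+(s^{-1}-1)\Pi,\qquad S\cdot C=C-\frac{q\alpha z^q}{1-z^q}\,\Pi.
\]
In what follows, limits are taken in the Gauss norm as $k\to\infty$, and $k$ is large.

Write $X=X^-+X^+$ according to the decomposition $\cA_K=z^{-1}K\langle1/z\rangle\oplus\cB_K$. Since $s^{\pm1}-1\in z^q\Z_p[[z]]$, both $S^-$ and $(S^{-1})^-$ tend to $0$. So $S^+(S^{-1})^+\to I$. Hence $S^+\in\GL_3(\cB_K)$, its inverse stays bounded, and $X=S(S^+)^{-1}\to I$. The equation $Z+(Z(X-I))^-=-X^-$ can be solved by iteration, with $Z=Z^-$ and $Z\to0$. Put $U=I+Z$. Then $(UX)^-=0$ and $UX\to I$. Therefore
\[
U\in\GL_3(K\langle1/z\rangle),\qquad U\to I,\qquad T:=US\in\GL_3(\cB_K).
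\]

Let $A=T\cdot C=U\cdot(S\cdot C)$. The first expression shows that $A\in M_3(\cB_K)$ and that $A(0)$ is nilpotent. The second shows that $A\to C$, and that $(1-z^q)A$ contains only finitely many positive powers of $z$. Hence $A\in M_3(K_0(z))$.

The first rows of $A[1]$, $A[x]$ and $A[x^2]$ form a matrix that tends to $I$, so this matrix lies in $\GL_3(K_0(z))$. It transforms $A$ into a companion matrix that is close to $C$ and nilpotent at $0$. Consequently the first entry $f\in\cB_K$ of the solution
\[
Ty_1=U(y_1-cy_2)+s\,c\,Uy_2
\]
is annihilated by a MOM operator of order $3$ with rational coefficients of norm at most $1$. We have $f=h_1+h_2s$ with $h_1,h_2\in E_K$, where $h_1\to1-cu$ and $h_2\to cu$. Thus $h_1h_2\ne0$ and $|f-1|<1$.

Put $f_1=f/f(0)$ and $f_2=s$. Both lie in $1+z\Z_p[[z]]$, and they are algebraically dependent over $E_K$. The series $s$ is annihilated by $\delta+q\alpha z^q/(1-z^q)$.

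Any $h\in E_p^\times$ is a rational function times an element close to $1$. So the residue of $dh/h$ on the disc $|z-1|<1$ is an integer. The residue of $ds/s$ is $q\alpha\notin\Q$, so no nonzero power of $s$ lies in $E_p$. By Theorems~\ref{orderone} and~\ref{criterion}, $s$ is transcendental over $E_p$. Since $h_1h_2\ne0$, the element $(h_1+h_2s)^{a_1}s^{a_2}$ lies in $E_p$ only for $a_1=a_2=0$. \qed

\section{Cartier operators and overconvergent relations}\label{s6}

From now on $K/\Q_p$ is finite, with residue field $\kappa$. We write $E=E_K$ and $E^\dagger=E_K^\dagger$, and $\cO_E$ for the unit ball of $E$.

\begin{lemm}\label{scalars}
The fields $\cA_K$ and $E_p$ are linearly disjoint over $E$. If a system over $E$ has a strong Frobenius structure, then it has one with $H\in\GL_n(E)$.
\end{lemm}

\begin{proof}
The continuous $K$-linear forms $\ell:\mathbb C_p\to K$ separate points. Applied to coefficients, each gives an $\cA_K$-linear map $\cA_{\mathbb C_p}\to\cA_K$ that commutes with $\delta$. It sends $E_p$ into $E$, because $\Kbar\otimes_KK(z)$ is dense in $E_p$. Applying these maps to a linear relation proves the first assertion.

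Let $H_1,\ldots,H_e$ be a $K$-basis of the solutions of \eqref{frob} in $M_n(E)$. Choose $e$ Laurent coefficients of entries that form a system of coordinates on this space. Choose $c_i\in\mathbb C_p$ such that these coefficients vanish for $H'=H-\sum c_iH_i$. Each $\ell(H')$ is a solution with zero coordinates, so $H'=0$. Thus the polynomial $\det\sum x_iH_i$ is nonzero, and it does not vanish on all of $K^e$.
\end{proof}

\subsection{Unit-root modules}
Let $q$ be a power of $\#\kappa$. Put $\varphi(g)=g(z^q)$, and let $\Lambda(\sum c_iz^i)=\sum c_{qi}z^i$ be the Cartier operator. It has norm $1$ and satisfies $\Lambda(g\varphi(h))=\Lambda(g)h$. The formula
\begin{equation}\label{trace}
\Lambda(g)(z^q)=\frac1q\sum_{\zeta^q=1}g(\zeta z)
\end{equation}
shows that it preserves $K(z)$, $E$ and $E^\dagger$.

A \emph{$\varphi$-module} over $E$ or $E^\dagger$ is a finite-dimensional vector space with a $\varphi$-semilinear map $\varphi$ that sends bases to bases. It carries a unique additive map $\Lambda$ with $\Lambda(g\varphi(v))=\Lambda(g)v$, and morphisms commute with $\Lambda$. Write a basis as a column $e$, with $e=U\varphi(e)$. Then, for a row vector $b$,
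\begin{equation}\label{cartier}
\Lambda(be)=\Lambda(bU)\,e.
\end{equation}
A $\varphi$-module over $E$ is \emph{unit-root} if it has a basis with $U\in\GL(\cO_E)$. Such a basis can be chosen to extend a basis of any given $\varphi$-stable subspace, and $U$ is then block triangular. So submodules and quotients of unit-root modules are unit-root. The same holds for direct sums and tensor products.

\begin{lemm}\label{unitroot}
Every finite-dimensional $E$-subspace $W\subset\cA_K$ with $\varphi(W)\subset W$ is a unit-root $\varphi$-module.
\end{lemm}

\begin{proof}
Choose an orthonormal basis $e_1,\ldots,e_d$ of $W$. The reductions $\bar e_i\in\kappa((z))$ are linearly independent over $\kappa(z)$. So are the $\bar e_i(z^q)$, as one sees by separating exponents modulo $q$ in a relation with polynomial coefficients. Thus the $\varphi(e_i)$ also form an orthonormal basis.
\end{proof}

\begin{prop}\label{meets}
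Let $M$ be a $\varphi$-module over $E^\dagger$, and let $\iota:E\otimes M\to W$ be a surjective morphism onto a unit-root module. Then every nonzero $\varphi$-stable subspace $W'\subset W$ contains a nonzero element of $\iota(M)$.
\end{prop}

\begin{proof}
Choose a basis $e=(e_1,\ldots)$ of $W'$ with $e=U\varphi(e)$ and $U\in\GL(\cO_E)$ that extends to a basis of $W$ with the same property. Give $W$ the corresponding sup norm. By \eqref{cartier}, $\Lambda$ does not increase norms on $W$. Choose $\xi\in\bar\kappa^\times$ at which the reduction $\bar U\in\GL(\kappa(z))$ is regular and invertible. The same then holds at every $\xi^{q^k}$.

Identify $M$ with $(E^\dagger)^d$, so that $\Lambda$ acts on it by $b\mapsto\Lambda(bU_M)$ for some matrix $U_M$. Choose $\nu$ prime to $p$ with $\xi^\nu=1$, and $r<1$, such that $U_M$ has entries in $R=\cO(X_{\nu,r})$. If $r$ is close enough to $1$, the preimage of $X_{\nu,r}$ under $z\mapsto z^q$ is $X_{\nu,r^{1/q}}$. By \eqref{trace}, $\Lambda$ then preserves $R^d\subset M$ and factors through restriction to this smaller affinoid. So it is a compact operator on $R^d$. By Serre's Riesz decomposition~\cite{Se}, $R^d=V\oplus V'$, where both summands are stable, $\dim_KV<\infty$, and $\Lambda^k\to0$ on $V'$.

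Fix $0<\varepsilon<1$. Choose $b\in K(z)^d$ such that $\iota(b)$ is within $\varepsilon$ of $e_1/(z^\nu-1)$. Let $Q\in\cO_K[z]$ be a monic polynomial, with all its roots in $X_{\nu,1}$, such that $Qb$ has no pole in $X_{\nu,1}$. Then $\bar Q(\xi)\ne0$. Since $R$ is dense in $\cO(X_{\nu,1})$, there is $b'\in R^d$ with
\[
|\iota(b')-w|\le\varepsilon,\qquad\text{where}\quad w=\frac{Q}{z^\nu-1}\,e_1\in W'.
\]

We claim that $|\Lambda^kw|=1$ for all $k$. Extend the reduction of $\Lambda$ linearly to $\bar\kappa(z)$. It sends functions regular at $\xi$ to functions regular at $\xi^q$. Indeed $g/h=gh^{q-1}/h^q$, and $h^q$ is a polynomial in $z^q$. It also sends $1/(1-z/\xi)$ to $1/(1-z/\xi^q)$. Hence it turns a simple pole at $\xi$ into a simple pole at $\xi^q$. The reduced coordinate vector of $w$ has a simple pole at $\xi$. By \eqref{cartier} and induction, that of $\Lambda^kw$ has a simple pole at $\xi^{q^k}$. This proves the claim.

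Now $\Lambda^kw\in W'$ and $|\iota(\Lambda^kb')-\Lambda^kw|\le\varepsilon$. The component of $\Lambda^kb'$ in $V'$ tends to $0$. So $\iota(V)$ contains a vector of norm $1$ within $\varepsilon$ of $W'$. The space $V$ does not depend on $\varepsilon$, the unit sphere of $\iota(V)$ is compact, and $W'$ is closed. Hence $\iota(V)\cap W'\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ideal} in case (a)}
We may use the same power $q$ of $\#\kappa$ for all the Frobenius structures. Let $H_i$ be the Frobenius matrix of $L_i$. The map $y\mapsto H_i\varphi(y)$ is an injective $K$-linear endomorphism of the space of solutions of the companion system with entries in $\cA_K$. This space is finite-dimensional, so the map is bijective. Hence $\varphi(\mathbf y_i)=\Phi_i\mathbf y_i$ for some $\Phi_i\in\GL(E^\dagger)$.

Introduce a tuple of variables $\mathbf X_i$ for each $\mathbf y_i$. Let $\varphi$ act semilinearly on $E^\dagger[\mathbf X]$ by $\varphi(\mathbf X_i)=\Phi_i\mathbf X_i$. Evaluation at $\mathbf y$ then commutes with $\varphi$. Fix $d$, and let $M$ be the $\varphi$-module of polynomials of degree at most $d$. Let $M_1\subset M$ be the kernel of evaluation.

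Let $W_i\subset\cA_K$ be the $E$-span of the entries of $\mathbf y_i$. It is unit-root by Lemma~\ref{unitroot}. The quotient of $E\otimes M$ by the multiples of the linear relations (ii) is
\[
\bigoplus_{j\le d}\operatorname{Sym}^j(W_1\oplus\cdots\oplus W_m),
\]
which is unit-root. So is its quotient $W$ by the image of $E\otimes M_1$. Evaluation induces a map $W\to\cA_K$, whose kernel $W'$ is $\varphi$-stable.

If $W'\ne0$, Proposition~\ref{meets} gives a polynomial in $M$ whose image in $W$ is a nonzero element of $W'$. This polynomial vanishes at $\mathbf y$, so it lies in $M_1$ and its image is zero, a contradiction. Hence $W'=0$. As $d$ is arbitrary, the relations (i) and (ii) generate all relations over $E$. By Lemma~\ref{scalars} they generate all relations over $E_p$. \qed

\section{Descent to rational functions}\label{s7}

\subsection{Polar parts of solutions}
The following lemma is an analogue of a theorem of de Jong~\cite{dJ} on sections compatible with Frobenius.

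\begin{lemm}\label{nopole}
Let $A\in M_n(K_0(z))$ define a solvable system, with $A(0)$ nilpotent. Then every solution $y\in\cA_K^n$ of $\delta y=Ay$ lies in $\cB_K^n$.
\end{lemm}

\begin{proof}
For $g=\sum g_iz^i$ and $k\ge1$, put $\tau_k(g)=\max_{i\le-k}|g_i|$. For a vector, take the maximum over its entries. Then $\tau_k(g)\to0$ as $k\to\infty$, and $\tau_k(hg)\le|h|\,\tau_k(g)$ for $h\in\cB_K$. The operator $\Delta_j=z^{-j}\binom\delta j^n$ satisfies $\tau_{k+j}(\Delta_jg)\le\tau_k(g)$.

We have $\Delta_jy=B_jy$ with $B_j=z^{-j}A[\binom xj^n]$. By \eqref{symbol}, $B_j$ has no pole at $0$, so $B_j\in M_n(K_0(z))$. Write $A$ with a common denominator $h$, so that $h$ and the entries of $hA$ are polynomials of degree at most $e$. By induction on the degree of $\phi$ in $A[\phi]$, the matrix $h^{nj}B_j$ is polynomial of degree at most $enj$.

Consider the determinants formed from $n$ rows taken among those of $B_0,\ldots,B_J$. Each nonzero one has at most $cJ$ zeros in $D_0$, where $c=en^2$. Let $\mu(J)\ge1$ be the largest of their norms. By \eqref{growth}, $\mu$ grows at most polynomially. So there is a constant $C_1$ such that
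\begin{equation}\label{doubling}
\mu\bigl((c+3)J\bigr)\le C_1\,\mu(J)\qquad\text{for infinitely many }J.
\end{equation}

Suppose that $\eta=\tau_1(y)>0$. Choose an entry $g$ of $y$ with $\tau_1(g)=\eta$, and let $d$ be the largest integer with $|g_{-d}|=\eta$. Fix a power $p^k\ge d$, and take $J\ge p^k$ satisfying \eqref{doubling}. Choose a multiple $j$ of $p^k$ with $(c+2)J\le j\le(c+3)J$. By Lucas' theorem, $\binom{-d}{j}=\pm\binom{j+d-1}{d-1}$ is a unit. So $g^*=\Delta_jg$ satisfies
\begin{equation}\label{corner}
\tau_1(g^*)=|g^*_{-j-d}|=\eta,\qquad\tau_{j+d+1}(g^*)<\eta.
\end{equation}

Choose rows $b_1,\ldots,b_n$ of $B_0,\ldots,B_J$ whose determinant $Q$ has norm $\mu(J)$. The series $g^*$ is a row of $B_j$ applied to $y$. By Cramer's rule,
\[
Qg^*=\sum_{l=1}^nQ_l\,b_ly,\qquad Q_l\in K_0(z),\quad|Q_l|\le C_1\mu(J).
\]
Each $b_ly$ is an entry of some $\Delta_iy$ with $i\le J$. Hence $\tau_{2J}(Qg^*)\le C_1\mu(J)\,\tau_J(y)$.

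On the other hand, let $w\le cJ$ be the number of zeros of $Q$ in $D_0$. It is the first index at which a Taylor coefficient of $Q$ has absolute value $\mu(J)$. By \eqref{corner}, the coefficient of $z^{w-j-d}$ in $Qg^*$ has absolute value exactly $\mu(J)\eta$. Since $j+d-w\ge2J$, we get $\eta\le C_1\tau_J(y)$. Letting $J\to\infty$ gives $\eta=0$, a contradiction.
\end{proof}

\subsection{Overconvergence and descent}
Let a solvable system over $K(z)$ be tame in a residue disc $D$. After a finite extension of $K$, choose a coordinate $t\in\mathrm{PGL}_2(\cO_K)\,z$ such that $D=\{|t|<1\}$ and the non-apparent singular point, if there is one, is $t=0$. Put $t=u^d$, where $d$ is a common denominator of the exponents that is prime to $p$. At $u=0$ choose a lattice with nilpotent residue. At each apparent singular point choose the lattice spanned by the solutions. These choices give a matrix $S\in\GL_n(K(u))$ that transforms the system into a solvable system
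\begin{equation}\label{normal}
u\frac{dy}{du}=\tilde Ay,\qquad\tilde A\in M_n(K_0(u)),\quad\tilde A(0)\text{ nilpotent}.
\end{equation}

An element of $E$ has an expansion in the Amice ring of the variable $t$. Its \emph{polar part} at $D$ is the part with negative exponents. By the Mittag-Leffler theorem, the element is a constant plus the sum of its polar parts. So it lies in $E^\dagger$ if almost all its polar parts vanish and the remaining expansions converge on annuli $r<|t|<1$.

\begin{prop}\label{overconv}
A system over $K(z)$ that is tame in every residue disc and has a strong Frobenius structure has an overconvergent one.
\end{prop}

\begin{proof}
By Lemma~\ref{scalars}, take $H\in\GL_n(E)$. Let $M$ be the differential module of the system. Then $H$ is a horizontal section of the solvable module $\operatorname{Hom}(\varphi^*M,M)$.

Let $\Sigma$ be the finite set of residue discs that contain $0$, $\infty$ or a pole of $A$. Choose coordinates $t$ as above for these discs, over a finite extension $K'$. Iterating $H$, we may assume that the residue field of $K'$ lies in $\mathbb F_q$. Each disc of $\Sigma$ is then its own preimage under $z\mapsto z^q$. In a disc $D\notin\Sigma$, neither $M$ nor $\varphi^*M$ is singular. So $H$ has no polar part there, by Lemma~\ref{nopole}.

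Let $D\in\Sigma$, and let $\varphi_D$ be the map $t\mapsto t^q$. The rational function $x=\varphi(t)/t^q-1$ has norm less than $1$. Form the matrices $A_j$ for the system written in the variable $t$. The Taylor series
\[
T=\sum_{j\ge0}A_j(t^q)\,x^j
\]
is the usual horizontal isomorphism $\varphi_D^*M\to\varphi^*M$ (see \cite[\S17.3]{Ke}). Its $j$th term has the form $P_j/h^j$, where $h$ is a fixed polynomial of norm $1$ and $\deg P_j=O(j)$. By \eqref{growth}, $\|P_j\|$ decreases geometrically. Hence $T\in\GL_n(E_{K'}^\dagger)$.

Now $HT$ is a horizontal section of $\operatorname{Hom}(\varphi_D^*M,M)$, which is solvable and tame in $D$. By \eqref{normal} and Lemma~\ref{nopole}, the entries of $HT$ are combinations of bounded power series in $u$ with rational functions of $u$ as coefficients. So they converge on an annulus $r<|t|<1$, and the same holds for $H$. Thus $H\in\GL_n(E^\dagger)$.
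\end{proof}

\begin{lemm}\label{descent}
Let $M$ be a solvable differential module over $K(z)$ that is tame in every residue disc. Then every differential submodule of $E^\dagger\otimes M$ is defined over $K(z)$.
\end{lemm}

\begin{proof}
Passing to an exterior power, we may assume that the submodule is a line. Let $v\in(E^\dagger)^n$ be a generator with one entry equal to $1$. The entries of $v$ are analytic outside finitely many residue discs. It suffices to show that they extend meromorphically to each of these discs, since they are then meromorphic on $\mathbb P^1$, hence rational.

Fix such a disc $D$, and let $Yu^N$ be the fundamental matrix of \eqref{normal}. By Lemma~\ref{transfer}, $w=Y^{-1}Sv$ is analytic on an annulus $r<|u|<1$. It satisfies
\[
u\frac{dw}{du}=Nw+\theta w
\]
for some scalar function $\theta$ that is analytic on such an annulus. Let $e$ be maximal with $N^ew\ne0$, and let $g$ be a nonzero entry of $N^ew$. Then $u\,dg/du=\theta g$, so $g$ has no zero.

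The Laurent coefficients $c_i$ of $w/g$ satisfy $(i-N)c_i=0$. Since $N$ is nilpotent, $w/g=c_0$. Therefore the entries of $v$ are ratios of entries of $S^{-1}Yc_0$, and they are meromorphic in $|u|<1$. They are invariant under $u\mapsto\zeta u$ for $\zeta^d=1$, so they are meromorphic in $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{ideal} in case (b)}
By Proposition~\ref{overconv}, case (a) applies. It remains to show that the relations over $E^\dagger$ are generated by those over $K(z)$.

Extend $\delta$ to $K(z)[\mathbf X]$ by the linear differential equations that the tuples $\mathbf y_i$ satisfy. The polynomials of degree at most $d$ form a differential module $M$, obtained from the $L_i$ by direct sums and symmetric powers. It is solvable. It is tame in every residue disc because the family has good reduction. Evaluation at $\mathbf y$ commutes with $\delta$, so its kernel in $E^\dagger\otimes M$ is a differential submodule. By Lemma~\ref{descent}, this kernel is defined over $K(z)$. \qed

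\end{document}
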